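# A counting proof that the asymptotic Steinitz order of a solenoidal manifold is a topological invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurder and Lukina proved that the product of the covering degrees defining a solenoidal manifold is a homeomorphism invariant, up to finite factors. We give a short, self-contained proof. Three nested product neighbourhoods embed a fibre of one presentation in a fibre of the other, and we compare the measures of cylinders. The proof uses only elementary covering space theory and the uniform measure on a Cantor set. It also gives a local form of the theorem.

## 1. Introduction

A *presentation* $\mathcal P$ is a sequence
$$M_0\longleftarrow M_1\longleftarrow M_2\longleftarrow\cdots$$
of finite coverings of degree greater than one between closed connected manifolds. The manifolds need not be smooth or orientable, and the coverings need not be regular. The inverse limit $S_{\mathcal P}$ is a *solenoidal manifold*, and its path components are its *leaves*.

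Let $d_i$ be the degree of $M_i\to M_0$. The *Steinitz order* of $\mathcal P$ is
$$\Pi[\mathcal P]=\operatorname{lcm}\{d_i: i\ge 0\}.$$
This is the formal product of prime powers in which the exponent of each prime is the supremum, possibly infinite, of its exponents in the $d_i$. Two such products are *asymptotically equivalent*, written $\Pi\sim\Pi'$, if $n\Pi=m\Pi'$ for some positive integers $m,n$.

The main theorem of [HL1] is the following.

**Theorem A** (Hurder–Lukina [HL1, Theorem 1.4]). *If $S_{\mathcal P}$ and $S_{\mathcal Q}$ are homeomorphic, then $\Pi[\mathcal P]\sim\Pi[\mathcal Q]$.*

In particular, the space determines the set of primes with infinite exponent. Up to a finite set, it also determines the primes with finite positive exponent.

### Earlier work

For towers of circles, Theorem A is due to McCord [M] and its converse to Bing [B]. Aarts and Fokkink [AF] gave an elementary proof of this classification.

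The general proof in [HL1] has three steps.

1. A homeomorphism induces a *return equivalence* of the monodromy actions, that is, an isomorphism between the group actions induced on suitable clopen subsets of the fibres. This is quoted from earlier work on holonomy pseudogroups; see [CHL1, Theorem 1.1].
2. In the profinite closure of the action, the index of a point stabilizer is invariant under return equivalence, up to finite factors [HL1, §3.2].
3. An algebraic model of the closure identifies this index with $\Pi[\mathcal P]$ [HL1, §§3.3–3.5].

The later treatment [HL2, Theorems 7.1 and 7.3] also passes through step 1.

Standard machinery offers two other routes. One can approximate the homeomorphism by maps between the towers, obtain an isomorphism of fundamental pro-groups, and compare indices. The first two of these steps are carried out by Rogers and Tollefson [RT] and, using shape theory, in [BF, §6] and [CHL2]. Alternatively, for orientable $M_i$, one can identify the top integral Čech cohomology of $S_{\mathcal P}$ with $\bigcup_i d_i^{-1}\mathbb Z$. If all the $M_i$ are non-orientable, that cohomology group has order at most two, so a further argument is needed.

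### What is new

The proof below shows that step 1 is unnecessary. It is enough to embed one fibre in another so that *orbits go into orbits*, and such an embedding can be read off from three nested open sets. Steps 2 and 3 are replaced by a count of cylinders. We use no pseudogroups, profinite groups, approximation of maps or cohomology, and we construct no homomorphism between the two fundamental groups.

At no extra cost, the argument proves a stronger statement.

**Theorem B.** *Let $h\colon W\to W'$ be a homeomorphism between nonempty open sets $W\subset S_{\mathcal P}$ and $W'\subset S_{\mathcal Q}$. Suppose that whenever two points of $W$ lie on the same leaf of $S_{\mathcal P}$, their images lie on the same leaf of $S_{\mathcal Q}$. Then $\Pi[\mathcal P]\sim\Pi[\mathcal Q]$.*

A homeomorphism $S_{\mathcal P}\to S_{\mathcal Q}$ preserves path components, so Theorem B contains Theorem A.

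The ingredients are classical. The local product structure goes back to McCord [M], and comparing cross-sections is in the spirit of [AF]. That orbit equivalences preserve invariant measures is a basic principle in the work of Giordano, Putnam and Skau [GPS1]. Our lemma is a one-sided, local variant of the easy direction of their classification of $\mathbb Z^d$-odometers up to orbit equivalence [GPS2, Theorem 1.5(4)]. The contribution here is the direct reduction of Theorem A to this count, together with Theorem B. None of the results just cited is assumed.

## 2. Counting cylinders

An *odometer* is an inverse limit $X=\varprojlim X_i$ of a sequence of nonempty finite sets, on each of which a countable group $\Gamma$ acts transitively, with equivariant bonding maps. Put
$$\Pi[X]=\operatorname{lcm}_i|X_i|.$$

A *cylinder of level $i$* is the preimage in $X$ of a point of $X_i$. The cylinders form a basis of the topology. By compactness, each clopen set is a union of level-$i$ cylinders for all large $i$.

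By transitivity, all fibres of $X_{i+1}\to X_i$ have the same size. Hence $|X_i|$ divides $|X_{i+1}|$, and there is a unique Borel probability measure giving each level-$i$ cylinder mass $1/|X_i|$. This *uniform measure* is $\Gamma$-invariant. It takes positive rational values on nonempty clopen sets.

**Lemma.** *Let $X$ and $Y$ be odometers, with groups $\Gamma$ and $\Lambda$. Suppose there is a continuous open injection $X\to Y$ that maps each $\Gamma$-orbit into a $\Lambda$-orbit. Then $\Pi[X]\sim\Pi[Y]$.*

*Proof.* Regard $X$ as a clopen subset of $Y$. Let $\nu$ be the uniform measure of $Y$, and write $\nu(X)=m/n$ with $m,n$ positive integers.

Fix $\gamma\in\Gamma$. By hypothesis, the countably many closed sets $\{x\in X:\gamma x=\lambda x\}$, $\lambda\in\Lambda$, cover $X$. So any cylinder $C$ of $X$ is a disjoint union of Borel sets $C_\lambda$ with $\gamma=\lambda$ on $C_\lambda$. Since $\gamma$ is injective,
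$$\nu(\gamma C)=\sum_\lambda\nu(\lambda C_\lambda)=\sum_\lambda\nu(C_\lambda)=\nu(C).$$
As $\Gamma$ permutes the level-$i$ cylinders of $X$ transitively, they all have the same $\nu$-measure. Thus
$$\nu(\text{level-}i\text{ cylinder of }X)=\frac{m}{n|X_i|},\qquad \nu(\text{level-}j\text{ cylinder of }Y)=\frac1{|Y_j|}.$$

For each $i$, a level-$i$ cylinder of $X$ is clopen in $Y$, so it is a union of level-$j$ cylinders of $Y$ for some $j$. Comparing measures shows that $n|X_i|$ divides $m|Y_j|$.

Conversely, for each large $j$, some level-$j$ cylinder of $Y$ lies in $X$. It is a union of level-$i$ cylinders of $X$ for some $i$, so $m|Y_j|$ divides $n|X_i|$.

Taking least common multiples gives $n\,\Pi[X]=m\,\Pi[Y]$. ∎

## 3. Proof of the theorems

Let $p_a\colon S_{\mathcal P}\to M_a$ be the projection. A *box of level $a$* is a set $U=p_a^{-1}(A)$, where $A\subset M_a$ is an open coordinate ball. By the definition of the inverse limit topology, boxes form a basis. A *fibre* of $U$ is a set $X=p_a^{-1}(z)$ with $z\in A$. Thus $X=\varprojlim_{i\ge a}X_i$, where $X_i\subset M_i$ consists of the $d_i/d_a$ points over $z$.

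We need two standard facts.

**(a)** *There is a continuous open retraction $r\colon U\to X$ whose point preimages are the path components of $U$.*

Each covering $M_i\to M_a$ is trivial over $A$. Labelling each sheet by its point over $z$ identifies the preimage of $A$ with $A\times X_i$, compatibly with the bonding maps. In the limit, $U\cong A\times X$. Let $r$ be the second projection. Its point preimages are the path components because $A$ is path connected and $X$ is totally disconnected.

**(b)** *The fibre $X$ is an odometer with $\Pi[X]\sim\Pi[\mathcal P]$. Two points of $X$ lie in the same orbit exactly when they lie on the same leaf.*

The group $\pi_1(M_a,z)$ is countable, as $M_a$ is a compact manifold. It acts compatibly on the sets $X_i$ by path lifting, and transitively because each $M_i$ is connected. Since $|X_i|=d_i/d_a$, we have $\Pi[\mathcal P]=d_a\Pi[X]$. Finally, a path in $S_{\mathcal P}$ between points of $X$ is the same thing as a compatible sequence of lifts of a loop at $z$. This gives the statement about orbits.

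**Proof of Theorem B.** Choose a level-$0$ box $U_0$ of $\mathcal P$ that meets $W$. Then choose a box $V$ of $\mathcal Q$, and after it a box $U$ of $\mathcal P$, such that
$$V\subset h(U_0\cap W),\qquad U\subset h^{-1}(V).$$
Let $X$ and $Y$ be fibres of $U$ and $V$, with retractions $r\colon U\to X$ and $s\colon V\to Y$ as in (a). Consider the continuous map
$$\sigma=s\circ h|_X\colon X\longrightarrow Y.$$

*It is injective.* Suppose $\sigma(x)=\sigma(x')$. Then $h(x)$ and $h(x')$ are joined by a path in $V$, so $x$ and $x'$ are joined by a path in $U_0$. They also lie in the same fibre of $U_0$, since $p_0$ is constant on $X$. By (a) applied to $U_0$, we get $x=x'$.

*It is open.* The map $s\circ h$ is constant on each path component of $U$. So for open $E\subset X$ we have $\sigma(E)=s\big(h(r^{-1}E)\big)$. This set is open because $r$ is continuous and $h$ and $s$ are open.

*It maps orbits into orbits.* If $x,x'\in X$ lie on one leaf, then so do $h(x)$ and $h(x')$. So do $\sigma(x)$ and $\sigma(x')$, because $s$ moves each point within its leaf. Now apply (b).

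The Lemma and (b) give
$$\Pi[\mathcal P]\sim\Pi[X]\sim\Pi[Y]\sim\Pi[\mathcal Q].$$
This proves Theorem B, and hence Theorem A. ∎

## 4. Two complements

Neither of these is needed for the proof above.

### The argument needs less than return equivalence

Take two towers over the torus $\mathbb T^2\subset\mathbb C^2$. Let every bonding map of $\mathcal P$ be $(u,v)\mapsto(u^6,v)$, and every bonding map of $\mathcal Q$ be $(u,v)\mapsto(u^2,v^3)$.

By the Chinese remainder theorem, both level-$0$ fibres are $K=\mathbb Z_2\times\mathbb Z_3$, the product of the $2$-adic and $3$-adic integers. An element $(k,l)\in\pi_1(\mathbb T^2)=\mathbb Z^2$ acts by adding $(k,k)$ in the first case and $(k,l)$ in the second. Every orbit of the first action lies in an orbit of the second. So the identity of $A\times K$, viewed as a map between level-$0$ boxes, satisfies the hypothesis of Theorem B.

The two actions are not return equivalent. On an invariant nonempty clopen set, a finite-index subgroup of $\mathbb Z^2$ induces a transformation group isomorphic to $\mathbb Z$ in the first case and to $\mathbb Z^2$ in the second. The fundamental pro-groups $(6^i\mathbb Z\times\mathbb Z)_i$ and $(2^i\mathbb Z\times3^i\mathbb Z)_i$ are not isomorphic either, since their inverse limits are $\mathbb Z$ and $0$.

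Thus the proof applies in a situation where both of these earlier intermediate conclusions are false.

### The dynamical version

The Lemma also proves the counterpart of Theorem A for group actions. We use the standard fact that a minimal equicontinuous action of a countable group $\Gamma$ on a Cantor set $X$ is an odometer in the sense of §2 (see [CP]). Let $G$ be the closure of the image of $\Gamma$ in $\operatorname{Homeo}(X)$, a profinite group, and let $D\le G$ be the stabilizer of a point $x=(x_i)$. The *relative Steinitz order* $\Pi[G:D]$ is the least common multiple of the indices of the open subgroups containing $D$.

A nonempty clopen set $E\subset X$ is *adapted* if each translate of $E$ equals $E$ or is disjoint from it. Two actions on $X$ and $X'$ are *return equivalent* if some homeomorphism $E\to E'$ between adapted sets conjugates the transformation groups induced by their stabilizers.

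**Corollary** ([HL1, Theorem 1.7]). *The asymptotic class of $\Pi[G:D]$ is invariant under return equivalence.*

*Proof.* The stabilizers in $G$ of the points $x_i\in X_i$ are open, have index $|X_i|$, and decrease to $D$. By compactness, every open subgroup containing $D$ contains one of them. Hence $\Pi[G:D]=\Pi[X]$.

An adapted set $E$ is a union of level-$i$ cylinders for all large $i$. Its stabilizer permutes these transitively, since an element carrying one of them to another must preserve $E$. So $E$ is an odometer. Applying the Lemma to $E\subset X$ and to $E\to E'\subset X'$ gives $\Pi[X]\sim\Pi[E]\sim\Pi[X']$. ∎

The results of [HL1] on the separate orders of $G$ and $D$, and on nilpotent actions, are not part of Theorem A and are not treated here.

## References

Theorem and section numbers refer to the arXiv versions where these are listed.

[AF] J. M. Aarts and R. J. Fokkink, *The classification of solenoids*, Proc. Amer. Math. Soc. 111 (1991), 1161–1163.

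[BF] J. Belk and B. Forrest, *Compact aspherical solenoids*, arXiv:1009.5716.

[B] R. H. Bing, *A simple closed curve is the only homogeneous bounded plane continuum that contains an arc*, Canad. J. Math. 12 (1960), 209–230.

[CHL1] A. Clark, S. Hurder and O. Lukina, *Classifying matchbox manifolds*, Geom. Topol. 23 (2019), 1–27.

[CHL2] A. Clark, S. Hurder and O. Lukina, *Pro-groups and generalizations of a theorem of Bing*, arXiv:1811.00288.

[CP] M. I. Cortez and S. Petite, *$G$-odometers and their almost one-to-one extensions*, J. London Math. Soc. (2) 78 (2008), 1–20.

[GPS1] T. Giordano, I. F. Putnam and C. F. Skau, *Topological orbit equivalence and $C^*$-crossed products*, J. Reine Angew. Math. 469 (1995), 51–111.

[GPS2] T. Giordano, I. F. Putnam and C. F. Skau, *$\mathbb Z^d$-odometers and cohomology*, Groups Geom. Dyn. 13 (2019), 909–938; arXiv:1709.08585.

[HL1] S. Hurder and O. Lukina, *The prime spectrum of solenoidal manifolds*, arXiv:2103.06825.

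[HL2] S. Hurder and O. Lukina, *Type invariants for non-abelian odometers*, Ergodic Theory Dynam. Systems (2025), doi:10.1017/etds.2025.10211; arXiv:2305.00863.

[M] M. C. McCord, *Inverse limit sequences with covering maps*, Trans. Amer. Math. Soc. 114 (1965), 197–209.

[RT] J. T. Rogers, Jr. and J. L. Tollefson, *Homeomorphisms homotopic to induced homeomorphisms of weak solenoidal spaces*, Colloq. Math. 25 (1972), 81–87.
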